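\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Time Scales of Simulated Annealing for the Random Link Travelling Salesman Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulated annealing with 2-opt moves is a classical heuristic for the travelling salesman problem. We analyse it on the complete graph with independent uniform edge weights. Under logarithmic cooling, $T_t=\gamma/\log t$, with any $\gamma\ge n^{-1/2+\eps}$, the tour at time $t$ has length at least a constant times $n\min(1,T_t)$, and at low temperature its length is asymptotic to $nT_t$ over almost the whole range. This gives the average-case running time lower bound sought by Manthey and van Rhijn. The exponent $1/2$ comes from an Arrhenius law: at a low temperature $1/\beta$, the tour length relaxes on the time scale $\exp(\beta n^{-1/2+o(1)})$.
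\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the low temperature behaviour of simulated annealing on the random link travelling salesman problem (TSP). The TSP was one of the applications for which annealing was invented \cite{Cerny,KGV}, and its random link version soon became a standard model of a disordered system \cite{KT,MP}.

In this model the edges of the complete graph $K_n$ have independent uniform weights in $[0,1]$, and the length $L(x)$ of a tour $x$ is the sum of its weights. The algorithm repeatedly proposes a \emph{2-opt move}, which deletes two edges and reconnects the tour in the other possible way. At inverse temperature $\beta$, a move that increases the length by $\Delta>0$ is accepted with probability $e^{-\beta\Delta}$, and all other moves are accepted. The value of $\beta$ is raised over time according to a \emph{cooling schedule}.

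The optimum is well understood. It is of constant order \cite{Frieze}, and it converges to an explicit limit close to $2.04$ \cite{Wastlund}. Much less is known about the dynamics. At zero temperature the algorithm reaches a local optimum, whose length is at most $n^{1/2+o(1)}$ \cite{EM}. At the other extreme, Hajek \cite{Hajek} showed that the logarithmic schedule $\beta_t=\gamma^{-1}\log t$ converges to the optimum as $t\to\infty$ if and only if $\gamma$ is at least the depth of the deepest non-global local minimum. His theorem concerns a fixed instance, and does not say how the length at a finite time depends on $n$.

The closest work to ours is by Manthey and van Rhijn \cite{MvR}, who asked for an average-case lower bound on the running time of logarithmic cooling. They bounded the mean length from below at equilibrium. They extended this bound to the dynamics when $\gamma\ge n$ and each temperature is held until the chain has mixed; for the times that they consider, this means $\beta=o(1)$. They conjectured a stochastic domination at equilibrium, and posed the problem of bounding the lower tail of the length out of equilibrium. They also predicted that logarithmic cooling cannot improve on the $2^n$ running time of dynamic programming, even if only a constant approximation ratio is required.

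Our first result treats every $\gamma\ge n^{-1/2+\eps}$, with no mixing assumption. We show that $\exp(\Omega(\gamma n/R))$ steps are needed to output a tour of length $R=o(n)$, and we find the exact asymptotics of the length until it becomes polylogarithmic (Theorem \ref{ThmLog}). In particular a constant ratio takes exponential time for every fixed $\gamma>0$, and more than $2^n$ steps whenever $\gamma\to\infty$. In contrast, a small value of $\gamma$ gives a polylogarithmic ratio in $\exp(n^{1/2+\eps})$ steps.

Our second result explains the exponent. For $n^{1/2+\eps}\le\beta\le n/\log^{60}n$, the time taken by the length to relax from the worst initial tour is $\exp(\beta n^{-1/2+o(1)})$ (Theorems \ref{ThmFixed} and \ref{ThmTrap}). The activation energy is thus about $\sqrt n$ times the weight of a typical edge of the optimal tour. We also prove the conjectured domination (Lemma \ref{LemDom}), and a lower bound that holds simultaneously over exponentially many steps of any schedule that stays above temperature $n^{-1/2}\log n$ (Theorem \ref{ThmWarm}).

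The main tool is a comparison argument based on canonical paths \cite{DSC,Sinclair}. We show that \emph{every} exchange of $O(\log n)$ edges, in \emph{every} tour, can be carried out by 2-opt moves that borrow only a few edges of weight at most $n^{-1/2+\eps}$. Large auxiliary structures lead to the same exponent for random 2-complexes \cite{BHK} and for friends-and-strangers graphs \cite{ADK}. We combine these paths with the principle that a reversible chain becomes locally stationary long before it mixes \cite{LMRRW}, and with P\'osa's rotations \cite{Posa}. To exclude unwanted states we weigh the energy released along a path against the number of its possible starting points, as is done for a plaquette model in \cite{CS}.

\subsection{Guide to the Paper}

Section \ref{SecNot} contains notation and a heuristic for the exponent $1/2$. The results are stated in Section \ref{SecMain}, and two general estimates are proved in Section \ref{SecPre}. The paths are built in Section \ref{SecPaths}; later sections use only its conclusion, Proposition \ref{PropBal}. Sections \ref{SecFixed}, \ref{SecCool} and \ref{SecTrap} deal with fixed temperatures, cooling schedules and trapping, in that order.

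\section{Notation and Background}\label{SecNot}

\subsection{Basic Conventions}

We set $\La=\log n$. Inequalities are claimed only for large $n$, and \emph{whp} means with probability tending to one. The number $\eps>0$ is fixed, and implicit constants may depend on it. All other parameters in our theorems may depend on $n$.

Besides Chernoff's bounds, we use three standard inequalities.
\begin{enumerate}
\item \textbf{Harris} \cite{Harris}. Increasing functions of independent real random variables are nonnegatively correlated.
\item \textbf{Janson} \cite[Theorem 2.14]{JLR}. Given a family of edge sets, let $\mu$ be the expected number contained in $G(n,q)$. Let $\bar\Delta$ be the expected number of ordered pairs of them, possibly equal, that share an edge and are both contained in $G(n,q)$. The probability that none is contained is at most $\exp(-\mu^2/(2\bar\Delta))$.
\item \textbf{Matrix Bernstein} \cite[Theorem 1.4]{Tropp}. Let $A$ be a symmetric $n\times n$ matrix with zero diagonal, whose entries above the diagonal are independent, lie in $[0,1]$ and have means at most $D/n$, where $D\ge\La$. Then whp $\|A-\E A\|=O(\sqrt{D\La})$.
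\end{enumerate}

\subsection{Tours and Gibbs Measures}

The weights $w_e$ are independent and uniform on $[0,1]$, and $w(E)=\sum_{e\in E}w_e$. Let $\cT$ be the set of tours, that is, of Hamilton cycles of $K_n$ viewed as edge sets. Put $L(x)=w(x)$ and
\[
\pi_\beta(x)=Z_\beta^{-1}e^{-\beta L(x)},\qquad Z_\beta=\sum_{x\in\cT}e^{-\beta L(x)}.
\]
When a tour has been fixed we orient it, and write $v^+$ and $v^-$ for the successor and predecessor of a vertex $v$.

A \emph{switch} replaces two disjoint edges $ab,cd$ by $ac,bd$. A \emph{2-opt move} is a switch that takes a tour to a tour. There is exactly one such move for each pair of disjoint edges of a tour.

Consider a Hamilton path with one fixed end and one moving end $v$. A \emph{rotation} with pivot $c$ inserts $vc$ and deletes the edge that leaves $c$ in the direction of $v$. The other endpoint of the deleted edge is the new moving end.

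\subsection{Annealing Dynamics}

The kernel $P_\beta$ picks two edges of the current tour $x$ independently and uniformly. If they share a vertex, which has probability $3/n$, nothing happens. Otherwise it proposes the corresponding 2-opt move $x\to y$, and accepts it with probability $\min(1,e^{-\beta(L(y)-L(x))})$. This kernel is reversible for $\pi_\beta$.

Given a deterministic schedule $(\beta_t)$, simulated annealing is the process $(X_t)$ that uses $P_{\beta_t}$ to go from $X_t$ to $X_{t+1}$. The \emph{logarithmic schedule} is
\begin{equation}\label{EqLog}
\beta_t=\gamma^{-1}\log(t+2).
\end{equation}

\subsection{Heuristics for the Activation Energy}

At inverse temperature $\beta$, tour edges should have weights of order $1/\beta$. A given tour edge takes part in about $np^2$ moves that insert two edges lighter than $p$. When $p\ll n^{-1/2}$, one such move rarely enables another, and the tour is blocked. This suggests an energy barrier of at least $n^{-1/2}$.

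To see why this barrier should suffice, take a cycle that alternates between edges we wish to delete and edges we wish to insert. Fill it with a large quadrangulated disc. The interior of the disc has only slightly more than two edges per vertex, so it can be found among the edges lighter than $n^{-1/2+\eps}$. If the tour contained a suitable perfect matching of the interior, we could flip the boundary by switching faces, as in a domino tiling, and leave the interior as we found it. We will therefore install this matching, flip the boundary, and undo the installation. Most of the work lies in doing so for all tours at once, without ever disconnecting the tour.

\section{Main Results}\label{SecMain}

In the following statements $c_0>0$ is an absolute constant, and $C$ depends only on $\eps$. Probabilities refer to both the weights and the dynamics.

\begin{thm}[Logarithmic Cooling]\label{ThmLog}
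Use the schedule \eqref{EqLog} with $\gamma\ge n^{-1/2+\eps}$, and let $X_0$ be independent of the weights. For every $t=t(n)$, whp
\[
L(X_t)\ge c_0\,n/\max(1,\beta_t).
\]
Furthermore, if $t\ge n^C$, $\beta_t\to\infty$ and $\beta_t\le n/\La^{60}$, then whp
\[
L(X_t)=(1+o(1))\,\gamma n/\log t .
\]
\end{thm}

\begin{thm}[Relaxation at Fixed Temperature]\label{ThmFixed}
Let $\beta\ge1$ and $M\ge n^C\exp(\beta n^{-1/2+\eps})$. Run $P_\beta$ from any initial law, which may depend on the weights. Then whp $L(X_M)\ge c_0n/\beta$. Furthermore, if $\beta\to\infty$ and $\beta\le n/\La^{60}$, then whp $L(X_M)=(1+o(1))n/\beta$.
\end{thm}

\begin{thm}[Trapping]\label{ThmTrap}
Let $n^{1/2+2\eps}\le\beta\le n/\La^{60}$ and $X_0\sim\pi_\beta$. Take any schedule and any $M\le\infty$ such that
\[
\sum_{t<M}\exp(-\beta_tn^{-1/2-\eps})\to0 .
\]
Then whp, for all $t\le M$, we have $|X_t\setminus X_0|\le n^{1-\eps/2}$ and $L(X_t)\ge(1-o(1))n/\beta$.
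\end{thm}

\begin{thm}[Arbitrary Schedules above Freezing]\label{ThmWarm}
Let $\La/\sqrt n\le\tau\le1$, suppose that $\beta_t\le1/\tau$ for all $t$, and let $X_0$ be independent of the weights. Then whp $L(X_t)\ge c_0n\tau$ for all $t\le2^{n/10}$.
\end{thm}

\begin{remark}
The exponent $1/2$ in Theorem \ref{ThmFixed} cannot be improved. Run $P_{2\beta}$ from $X_0\sim\pi_\beta$. By Theorem \ref{ThmTrap}, the length stays at least twice its equilibrium value, asymptotically, for $\exp(\beta n^{-1/2-\eps})$ steps. Similarly, the logarithmic schedule with $\gamma\le n^{-1/2-2\eps}$ satisfies the hypothesis of Theorem \ref{ThmTrap} with $M=\infty$. For such $\gamma$ there are initial tours from which the length never falls below $(1-o(1))n^{1/2-2\eps}$.
\end{remark}

\begin{remark}
Theorems \ref{ThmLog} and \ref{ThmFixed} describe the tour at a given time, which is the output of the algorithm in \cite{MvR}. They do not assert mixing in total variation. We also do not prove that a constant approximation ratio is attained, or a lower bound for arbitrary schedules from a uniformly random start.
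\end{remark}

\section{Preliminary Estimates}\label{SecPre}

The first lemma, applied to functions of the length, proves the conjecture of \cite{MvR} that the quenched equilibrium length dominates the annealed one.

\begin{lemma}[Domination]\label{LemDom}
Let $X\sim\pi_\beta$. Given $X=x$, the weights stochastically dominate independent weights whose density on $[0,1]$ is proportional to $e^{-\beta u}$ for edges of $x$, and uniform for other edges.
\end{lemma}

\begin{proof}
With respect to this product measure, the conditional law has density proportional to $1/Z_\beta$. This is increasing in every weight, so Harris' inequality applies.
\end{proof}

The next lemma is a form of local stationarity \cite{LMRRW} that holds at a deterministic time.

\begin{lemma}[Small Currents]\label{LemCur}
Let $\beta\le n$, and let $\nu$ be the law after $M$ steps of $P=P_\beta$ from any initial law. Then
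\[
\sum_{z,z'}|\nu(z)P(z,z')-\nu(z')P(z',z)|\le n^3M^{-1/5}.
\]
\end{lemma}

\begin{proof}
Write $P=n^{-1}I+(1-n^{-1})P'$ with $P'$ stochastic. The number of $P'$ steps taken is binomial, and its laws at times $M$ and $M+1$ are at total variation distance $O(\sqrt{n/M})$. Hence $|\nu(A)-\nu P(A)|\le\eta$ for all $A$, where $\eta$ is a constant multiple of $\sqrt{n/M}$. We may assume $\eta\le1$, since otherwise the claim is trivial.

Let $f=\nu/\pi_\beta\le e^{2n^2}$ and $Q(z,z')=\pi_\beta(z)P(z,z')$. For a level set $A=\{f>u\}$, reversibility gives
\[
\sum_{z\in A,\ z'\notin A}Q(z,z')(f(z)-f(z'))=\nu(A)-\nu P(A)\le\eta .
\]
Sum this over the $O(\eta^{-1/2}(n^2+\log M))$ levels $u=\eta(1+\sqrt\eta)^i$, $i\ge0$, that lie below $\max f$. If $f(z)>f(z')$ and no such level separates the two values, then $f(z)-f(z')\le\eta+\sqrt\eta f(z)$. Therefore
\[
\sum_{z,z'}Q(z,z')|f(z)-f(z')|=O\big(\sqrt\eta\,(n^2+\log M)\big),
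\]
which implies the claim.
\end{proof}

\section{Construction and Analysis of Low Barrier Paths}\label{SecPaths}

Let $p=n^{-1/2+\eps}$, and let $G$ be the graph of edges of weight at most $p$. We assume, as we may, that $\eps\le1/10$. Our aim is the following.

\begin{prop}[Low Barrier Paths]\label{PropPath}
Whp, for all $k\le2\La$ and all $x,y\in\cT$ with $|x\setminus y|\le k$, there is a sequence of $O(k^4)$ 2-opt moves from $x$ to $y$ whose tours all lie in $x\cup y\cup G$.
\end{prop}

Section \ref{SubRG} collects the properties of $G$ that we need, and the construction after that is deterministic. Sections \ref{SubInst} and \ref{SubCyl} give a sequence of switches that may break the tour, but only into long cycles. Section \ref{SubTour} converts it into a sequence of 2-opt moves.

\subsection{Properties of the Random Graph}\label{SubRG}

Set
\[
q=p/3,\qquad m=\lfloor n/\La^3\rfloor,\qquad s=\lceil n^{1/2-\eps/2}\rceil,\qquad g=\lceil n^{1-\eps}\rceil .
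\]
A path or cycle is \emph{long} if it has at least $m$ edges. We may assume that $G$ contains a copy $G_1$ of $G(n,q)$, together with the underlying edges of an independent random digraph $G_2$ with arc probability $q$.

\begin{defn}[Cylinders]
Let $r\ge2$ and $h=\lceil r/\eps\rceil$. Let $v^0_1,\dots,v^0_{2r}$ be a cyclic sequence of vertices, with repetitions allowed. A \emph{cylinder} over it consists of distinct new vertices $v_i^j$, for $1\le i\le 2r$ and $1\le j\le h$, the edges $v_i^jv_{i+1}^j$ and $v_i^jv_i^{j-1}$, and the \emph{chords} $v_1^hv_{2i}^h$ for $2\le i<r$. The vertices with superscript $j$ form \emph{layer} $j$.
\end{defn}

\begin{lemma}\label{LemRG}
Whp $G_1$ has the following properties.
\begin{enumerate}
\item[(G1)] Degrees are at least $nq/2$, and any two vertices have at most $2nq^2$ common neighbours.
\item[(G2)] If $|I|\ge m$, fewer than $s$ vertices have fewer than $q|I|/4$ neighbours in $I$.
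\item[(G3)] Any two disjoint sets of $s$ vertices are joined by an edge.
\item[(G4)] Given two families of $g$ ordered pairs, on $4g$ distinct vertices, there are $(a,b)$ in the first and $(c,d)$ in the second with $ac,bd\in G_1$.
\item[(G5)] Over every sequence with $r\le2\La$ there is a cylinder whose new vertices avoid any prescribed set of at most $\La^3$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (G1) follows from Chernoff's bound. So does (G2): for $|T|=s$, the number of edges from $T$ to $I\setminus T$ has mean $(1-o(1))sq|I|\ge n^{1+\eps/3}$, and there are at most $4^n$ pairs $(T,I)$. The failure probabilities for (G3) and (G4) are at most $n^{2s}e^{-qs^2}$ and $n^{4g}e^{-q^2g^2}$.

For (G5), we claim that any $j$ new vertices of a cylinder, together with layer $0$, span at most $(2+\eps)j$ of its edges. Edges other than chords contribute at most two per new vertex. If the set meets every layer, the chords contribute at most $r\le\eps h\le\eps j$. If it misses a layer, the part above that layer is planar and bipartite, so it has at most two edges per vertex even with its chords. This proves the claim.

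Assign disjoint sets of $m$ permitted vertices to the $2rh=O(\La^2)$ new positions, and count the cylinders that respect this assignment. Since $nq^{2+\eps}=\Omega(n^{3\eps/2})$,
\[
\frac{\bar\Delta}{\mu^2}\le\sum_{j\ge1}\binom{2rh}{j}(mq^{2+\eps})^{-j}\le n^{-\eps}.
\]
Janson's inequality now permits a union bound over the $\exp(O(\La^4))$ choices of sequence and forbidden set.
\end{proof}

Given a tour $x$, cut it into $\lfloor n/m\rfloor$ \emph{blocks} of at least $m$ consecutive vertices. Call a vertex \emph{typical} if it has at least $qm/4$ neighbours in $G_1$ in every block. By (G2), at most $2s\La^3$ vertices are not typical. For a set $S$ and a block $I$, let
\[
\Gamma_I(S)=\{c^+:\ c\in I,\ c\text{ has a $G_1$-neighbour in }S,\ c^+\text{ is typical}\}.
\]

\begin{defn}[Mobile Vertices]
A vertex $a$ is \emph{mobile} if $a^+$ and $a^-$ are typical and the following holds. For every block $I$ and every set $S$ of typical vertices with $1\le|S|\le\lceil n^{1/2-2\eps}\rceil$, the digraph $G_2$ has at least $n^{3\eps/2}|S|$ arcs from $a$ to $\Gamma_I(S)$.
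\end{defn}

\begin{lemma}\label{LemMob}
Whp every tour has at least $n/2$ mobile vertices.
\end{lemma}

\begin{proof}
Condition on a graph $G_1$ satisfying Lemma \ref{LemRG}, and fix $x$. For $S$ and $I$ as in the definition, inclusion--exclusion and (G1) give
\[
|\Gamma_I(S)|\ge|S|qm/4-|S|^2nq^2-2s\La^3\ge|S|qm/8 .
\]
The number of arcs from $a$ to this set therefore has mean $\Omega(|S|n^{2\eps}/\La^3)$. It is smaller than required with probability at most $\exp(-|S|n^\eps)$. Summing over $S$ and $I$, the arc condition fails at $a$ with probability at most $\exp(-n^\eps/2)$.

These events are independent for different $a$. Hence $n/4$ of them occur with probability at most $2^n\exp(-n^{1+\eps}/8)=o(1/n!)$. Finally, only $o(n)$ vertices are next to an atypical vertex on $x$.
\end{proof}

From now on we assume the conclusions of Lemmas \ref{LemRG} and \ref{LemMob}.

\subsection{Path Construction: Installing a Matching}\label{SubInst}

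For the moment we perform switches on 2-regular multigraphs. All their cycles will turn out to be long, so no repeated edge actually occurs. An edge is \emph{created} if it was inserted by one of the switches made so far. We write $z-F$ for deletion of a vertex set, and $z-\cM$ for deletion of an edge set.

\begin{lemma}[Installation]\label{LemInst}
Let $x\in\cT$, and let $\cM\subset G$ be a matching with vertex set $U$. Let $F$ be a vertex set at distance at least two from $U$ along $x$, and suppose $|U|+|F|=O(\La^2)$. There is a sequence of $O(|U|)$ switches from $x$, creating only edges of $G$ and involving no vertex of $F$, such that:
\begin{enumerate}
\item[(i)] at every stage $z$, each component of $z-F$ containing a created edge is long;
\item[(ii)] the last stage $z$ contains $\cM$, and each component of $z-F-\cM$ containing a created edge or a vertex of $U$ is long.
\end{enumerate}
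\end{lemma}

\begin{proof}
Let $V_0$ be the set of mobile vertices. For $j=1,2$, let $V_j$ consist of those $v$ such that each of $v,v^+,v^-$ has at least $nq/8$ neighbours in $V_{j-1}$, in the graph $G_1$. By (G2), $V_1$ misses at most $3s$ vertices. By (G1), $V_2$ contains all vertices. We prove the lemma for $U\subset V_j$ by induction on $j$.

\smallskip\noindent\textbf{Case 1 ($j=0$).}
Let $\ell=\lceil1/\eps\rceil$, and reserve $\ell+1$ blocks for each vertex of $U$. There are about $\La^3$ blocks, so we can leave three unused blocks between any reserved block and any other block that is reserved or meets $U\cup F$.

A \emph{step at $a$} is a switch
\[
ab,\ cc^+\ \longrightarrow\ bc,\ ac^+,
\]
where $bc\in G_1$, $(a,c^+)\in G_2$, the vertex $c^+$ is typical, and $c$ lies in a reserved block that is used for no other step. We call $c$ and $c^+$ \emph{anchors}. Each anchor is an end of a long subpath of $x$ that avoids $F$ and is never altered.

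For each $a\in U$, perform $\ell$ successive steps at $a$. The first deletes $aa^+$, and each later one deletes the edge at $a$ created by the previous one. By mobility, each step multiplies the number of attainable partners of $a$ by at least $n^{3\eps/2}$ until this number reaches $n^{1/2-2\eps}$. After any further step it is at least $s$. Thus the set $S(a)$ of possible final partners has at least $s$ elements, and the choices for different $a$ do not interact.

For each $ad\in\cM$, use (G3) to choose the steps so that the final partners $u\in S(a)$ and $u'\in S(d)$ are adjacent in $G_1$. For each $a\in U$ with $a^-\notin U$, also perform one step at $a$ that deletes $aa^-$. When all steps have been made, switch $au,du'\to ad,uu'$ for each $ad\in\cM$.

Every created edge outside $\cM$ contains an anchor. Moreover, at each $a\in U$ the edge $a^-a$ has been replaced by an edge from $a$ to an anchor, and this edge is not altered again. These two facts give (i) and (ii).

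\smallskip\noindent\textbf{Case 2 ($j=1,2$).}
Let $F'$ consist of $F$, $U$ and the neighbours of $U$ on $x$. For each edge $e=vv'$ of $x$ that meets $U$, we choose two \emph{helpers} $\eta(e,v),\eta(e,v')\in V_{j-1}$. Helpers must be distinct, at distance at least two from $F'$ along $x$, and must satisfy the following adjacencies in $G_1$:
\[
\eta(e,v)\sim v,\qquad \eta(e,v)\sim\eta(e,v'),\qquad \eta(aa^+,a)\sim\eta(dd^+,d)\quad(ad\in\cM).
\]
Since $nq\gg s\La^3$, we can give the helpers disjoint sets of $2s$ candidates satisfying all conditions except the last two. Those two conditions ask for vertex-disjoint paths with at most three edges, running through prescribed candidate sets. By (G3), if at least $s$ vertices of one set can be reached, then so can at least $s$ vertices of the next. Hence the helpers exist.

Let $\cM'$ consist of the edges $\eta(e,v)\eta(e,v')$. Apply the induction hypothesis to $(\cM',F')$, and call its last stage $z'$. For each $e=vv'$, switch $e$ and its edge of $\cM'$ to the edges $v\eta(e,v)$ and $v'\eta(e,v')$. Then, for each $ad\in\cM$, switch $a\eta(aa^+,a)$ and $d\eta(dd^+,d)$ so as to create $ad$.

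These further switches leave $z'-F'-\cM'$ intact, and every helper lies in a long component of that graph. Every edge that they create outside $\cM$ contains a helper. Each $a\in U$ keeps its edge to $\eta(a^-a,a)$. So (i) and (ii) hold again.
\end{proof}

\subsection{Path Construction: Flipping a Cylinder}\label{SubCyl}

\begin{lemma}\label{LemSwitch}
For $x,y,k$ as in Proposition \ref{PropPath}, there is a sequence of $O(k^2)$ switches from $x$ to $y$, within $x\cup y\cup G$, along which all cycles are long.
\end{lemma}

\begin{proof}
Let $F$ be the vertex set of $x\sd y$. Decompose $x\sd y$ into closed trails that alternate between $x$ and $y$. By (G5), choose cylinders over these trails whose new vertices are all distinct and at distance at least two from $F$ along $x$. They have $O(k^2)$ vertices in total.

The cycle on each layer splits into its \emph{odd} edges $v^j_{2i-1}v^j_{2i}$ and its \emph{even} edges $v^j_{2i}v^j_{2i+1}$. Number each trail so that its odd edges belong to $x$. Let $\cM$ consist of the odd edges of layers $1,3,5,\dots$ and the even edges of layers $2,4,\dots$. We proceed in three stages.

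\begin{enumerate}
\item Install $\cM$ using Lemma \ref{LemInst}. Call the result $z^*$.
\item Two consecutive layers with the same parity can be changed together to the other parity. One first switches their edges in pairs to the edges between the two layers, and then switches these in the other pairs. Do this to layers $(0,1)$, then $(1,2)$, and so on up to $(h-1,h)$. For the layers $(0,1)$, finish the first half of the operation in all cylinders before starting the second half in any. Layers $1,\dots,h-1$ have now been changed twice. Restore layer $h$ by switching, in order, the $r-1$ quadrilaterals cut out by its chords. We arrive at $z^*\sd x\sd y$.
\item Undo the switches of the first stage in reverse order. This is possible because they avoid $F$, and it ends at $y$.
\end{enumerate}

In the first and third stages, a cycle containing an edge created by the installation is long by (i). Any other cycle lies in $x$ or in $y$, and so is a whole tour.

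In the second stage $z^*-F-\cM$ is untouched. By (ii), a cycle is long if it contains a vertex of $\cM$ or an edge created by the installation. Any other cycle lies in $x\cup y$. Edges of $x\setminus y$ and of $y\setminus x$ are never present together, so such a cycle is again a whole tour.
\end{proof}

\subsection{Path Construction: Keeping the Tour Connected}\label{SubTour}

Suppose that a 2-regular graph has exactly two cycles, and orient them. A switch that deletes one edge from each cycle produces a tour. Call the switch \emph{positive} if this tour can be oriented consistently with both cycles, and \emph{negative} otherwise. We will use the following fact:
\begin{equation}\label{EqSign}
\text{two vertex-disjoint switches of opposite signs, made together, produce a tour.}
\end{equation}
Indeed, after the positive switch, the negative one replaces arcs $a\to b$ and $c\to d$ of the oriented tour by $ac$ and $bd$, and this is a 2-opt move. The exchange argument in Step 2 below is of the kind used for Euler tours by Kotzig \cite{Kotzig}.

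\begin{proof}[Proof of Proposition \ref{PropPath}]
Let $x=z_0,\dots,z_N=y$ be given by Lemma \ref{LemSwitch}. The edges of $x$ that take part in no switch form a collection of paths. Each cycle of each $z_i$ contains one of these paths with at least $m/(8N)$ edges. Cut the paths into disjoint \emph{pieces} of $6g$ vertices, discarding remainders. Every cycle then contains at least $n^{\eps/2}$ pieces.

A \emph{link} is a switch that deletes one edge from the middle third of each of two pieces, and inserts two edges of $G$. By (G4), any two pieces have a link with either pattern of reconnection. We will choose $O(N^2)$ links in all, using no piece twice. We identify a switch with its set of four edges, and write $z\sd S$ for the result of applying a set $S$ of disjoint switches.

\smallskip\noindent\textbf{Step 1.}
For each $i<N$ we find a set $S_i$ of $O(N)$ links such that $z_i\sd S_i$ and $z_{i+1}\sd S_i$ are both tours.

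If the switch from $z_i$ to $z_{i+1}$ rearranges one cycle without splitting it, link every other cycle to that one. Otherwise, by symmetry between $z_i$ and $z_{i+1}$, suppose that it merges two cycles $A$ and $B$. Link all the remaining cycles to $A$. Then add a link between $A$ and $B$ whose sign is opposite to that of the switch, and apply \eqref{EqSign}.

\smallskip\noindent\textbf{Step 2.}
Put $S_{-1}=S_N=\emptyset$. It remains to connect the tours $z_i\sd S_{i-1}$ and $z_i\sd S_i$, for $0\le i\le N$. They differ by $O(N)$ disjoint links, each of which must be done or undone.

Let $z$ be the current tour, and let $\sigma$ be an outstanding link. If $z\sd\sigma$ is a tour, move there. Otherwise $\bar z=z\sd\sigma$ has two cycles. Since the target is connected, some other outstanding link $\sigma'$ has an edge on each of them. Signs now refer to $\bar z$.

If $\sigma$ and $\sigma'$ have opposite signs, apply to $\bar z$ the sets of switches $\{\sigma\}$, $\{\sigma,\sigma'\}$, $\{\sigma'\}$ in turn. Suppose instead that their signs agree. Each cycle of $\bar z$ contains an outer third of one of the pieces of $\sigma$. By (G4) there is a switch $\rho$ of the opposite sign between these two thirds, inserting edges of $G$. In this case use the sets
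\[
\{\sigma\},\quad\{\sigma,\rho\},\quad\{\rho\},\quad\{\rho,\sigma'\},\quad\{\sigma'\}.
\]
By \eqref{EqSign} all the resulting graphs are tours. We have dealt with $\sigma$ and $\sigma'$ in at most four 2-opt moves.

The total number of moves is $O(N^2)=O(k^4)$.
\end{proof}

\subsection{Final Bound: Approximate Detailed Balance}

For tours $x,y$ define the \emph{exchange rate}
\[
r(x,y)=e^{-\beta w(y\setminus x)}.
\]
Then $\pi_\beta(x)r(x,y)=Z_\beta^{-1}e^{-\beta w(x\cup y)}$ is symmetric in $x$ and $y$.

\begin{defn}[Balanced Laws]
Let $k_*=16$ if $\beta\le\sqrt n$, and $k_*=2\La$ otherwise. A law $\nu$ on $\cT$ is \emph{balanced} at $\beta$ if
\[
\sum_{x,y:\ |x\setminus y|\le k_*}|\nu(x)r(x,y)-\nu(y)r(y,x)|\le n^{-10}.
\]
\end{defn}

\begin{prop}\label{PropBal}
Let $\beta\le n$ and $M\ge n^C\exp(\beta n^{-1/2+\eps})$. Whp, for every initial law, the law after $M$ steps of $P_\beta$ is balanced.
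\end{prop}

\begin{proof}
Apply Proposition \ref{PropPath} with $p=n^{-1/2+\eps/2}$. For each pair $(x,y)$ in the sum, fix a path of at most $K=O(k_*^4)$ moves with no repeated tour. Every tour on it has length at most $w(x\cup y)+2Kp$. In the notation of Lemma \ref{LemCur}, each step $(z,z')$ of the path therefore satisfies
\[
Q(z,z')\ge n^{-2}e^{-2K\beta p}\,\pi_\beta(x)r(x,y).
\]
A given step lies on at most $n^{4K}$ of the paths, because $x$ and $y$ are both within $K$ moves of $z$. Bounding $|f(x)-f(y)|$ by the sum of the increments along the path, we obtain
\[
\sum_{|x\setminus y|\le k_*}\pi_\beta(x)r(x,y)|f(x)-f(y)|\le n^{4K+5}e^{2K\beta p}M^{-1/5}.
\]
If $\beta\le\sqrt n$ then $K=O(1)$, and the right side is at most $n^{-10}$ for large $C$. If $\beta>\sqrt n$ then $K(\La+\beta p)=o(\beta n^{-1/2+\eps})$, and the same conclusion holds.
\end{proof}

\section{Analysis at Fixed Temperature: Proof of Theorem \ref{ThmFixed}}\label{SecFixed}

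In this section $\beta\ge1$ and $D=n/\beta$. We show that balance alone determines the length. In the first two subsections we assume $D\ge\La^{60}$, and we set
\[
k=\lceil8\La/\log D\rceil\le\min(k_*,\La).
\]

\subsection{Heavy Edges}

\begin{lemma}\label{LemHeavy}
Let $D\ge\La^{60}$. Whp, every balanced law gives mass $o(1)$ to the set $\mathcal A$ of tours containing an edge heavier than $\La^3/\beta$.
\end{lemma}

\begin{proof}
We first show that whp every Hamilton path can be turned into a tour that uses at most $k$ new edges, each of weight at most $1/\beta$.

Let $H$ be the graph of edges of weight at most $1/(2\beta)$, and let $N(S)$ be the set of vertices with an $H$-neighbour in $S$. Chernoff's bound and a union bound give $|N(S)|\ge D|S|/10$ whenever $|S|\le n/D$. Hence $|N(S)|\ge\min(D|S|/10,\,n/20)$ for all $S$.

Fix a Hamilton path and one of its ends. Let $S_j$ be the set of moving ends attainable by at most $j$ rotations that insert edges of $H$. Every edge deleted by these rotations has an endpoint in $S_j$. Suppose that $c\in N(S_j)$ is neither in $S_j$ nor next to $S_j$ on the original path. Then its original edges are intact, and a rotation at $c$ puts one of its original neighbours into $S_{j+1}$. Thus
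\[
|S_{j+1}|\ge(|N(S_j)|-3|S_j|)/2 .
\]
It follows that $|S_{j+1}|\ge\min(\sqrt D\,|S_j|,\,n/100)$. Repeat the argument at the other end of each path obtained. This gives $\Omega(n^2)$ pairs of ends, each reached by at most $2\lceil2\La/\log D\rceil\le k-1$ rotations. Given $H$, the probability that none of these pairs has weight at most $1/\beta$ is $\exp(-\Omega(nD))=o(1/n!)$. This proves the claim.

For $x\in\mathcal A$, delete a heavy edge and apply the claim. We obtain a tour $y$ with $|x\setminus y|\le k$, $r(x,y)\ge e^{-k}$ and $r(y,x)\le e^{-\La^3}$. Each $y$ arises from at most $n^{3k}$ tours $x$. By balance,
\[
e^{-k}\nu(\mathcal A)\le n^{-10}+n^{3k}e^{-\La^3},
\]
and so $\nu(\mathcal A)=o(1)$.
\end{proof}

\subsection{Drift of the Length}

Let $\phi(u)=\min(\beta u/\La^3,1)$, and define
\[
\Phi(x)=\frac1n\sum_{e\in x}\phi(w_e),\qquad \alpha=\E e^{-\beta w_e},\qquad \bar\phi=\alpha^{-1}\E\big[e^{-\beta w_e}\phi(w_e)\big].
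\]
Note that $D/2\le n\alpha\le D$. Also $\La^3\bar\phi\ge1/3$, and $\La^3\bar\phi\to1$ if $\beta\to\infty$.

Let $J=\lceil\La^6\rceil$. Write $x\leftrightarrow y$ if $x\sd y$ is a cycle with $2k$ edges, and each of the $k$ paths of $x\cap y$ has at least $3n/J$ edges. This relation is symmetric.

\begin{lemma}[Uniform Drift]\label{LemDrift}
Let $D\ge\La^{60}$. There is $\kappa\ge1$ such that whp, for every tour $x$,
\begin{align*}
\sum_{y\leftrightarrow x}r(x,y)&=(1+o(1))\,\kappa/k,\\
\sum_{y\leftrightarrow x}r(x,y)(\Phi(y)-\Phi(x))&=\frac\kappa n\big(\bar\phi-\Phi(x)+O(\La^{-4})\big).
\end{align*}
\end{lemma}

\begin{proof}
Let $A_{uv}=e^{-\beta w_{uv}}$ and $A'_{uv}=A_{uv}\phi(w_{uv})$, with zero diagonals. Whp these matrices are within $O(\sqrt{D\La})$, in norm, of the constant matrices with entries $\alpha$ and $\alpha\bar\phi$. The rest of the proof is deterministic.

A \emph{dart} is one of the $2n$ directed edges of $x$. A sequence of darts $d_1,\dots,d_k$ describes the exchange that deletes them and joins the head of $d_i$ to the tail of $d_{i+1}$, with indices modulo $k$. Each $y\leftrightarrow x$ is described by exactly $2k$ sequences, which we call \emph{admissible}.

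Define a matrix $B$ on darts by $B(d,d')=A_{\mathrm{head}(d),\,\mathrm{tail}(d')}/(2n\alpha)$, and define $B'$ from $A'$ in the same way. Every vertex is the head of two darts and the tail of two darts. So, if $W$ denotes projection on the constants,
\[
\|B-W\|\le\lambda,\qquad\|B'-\bar\phi W\|\le\lambda,\qquad\text{where }\lambda=O(\sqrt{\La/D}).
\]

Divide the edges of $x$ into $J$ consecutive arcs of nearly equal size. A \emph{cell} is the set of darts with a given arc and direction. Fix cells $C_1,\dots,C_k$, with densities $\mu_i=|C_i|/(2n)\ge1/(3J)$ and coordinate projections $\Pi_i$. We have
\[
\sum_{d_i\in C_i}\prod_iB(d_i,d_{i+1})=\operatorname{tr}(\Pi_1B\,\Pi_2B\cdots\Pi_kB).
\]
Expand each $B$ as $W+(B-W)$. The term with only factors $W$ equals $\prod_i\mu_i$. A term with $j$ factors $B-W$, where $0<j<k$, splits into a product at the rank one factors $W$. At most $2j$ cells are next to a factor $B-W$, so this term is at most $(9J^2\lambda)^j\prod_i\mu_i$ in absolute value. The remaining term is at most $2n(3J\lambda)^k\prod_i\mu_i$. Since $9J^2\lambda\le D^{-1/4}$ and $D^{k/4}\ge n^2$, the trace equals $(1+O(\La^{-4}))\prod_i\mu_i$.

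The same expansion gives two variants. If the first $B$ is replaced by $B'$, the main term $1$ becomes $\bar\phi$. If the factor $\phi(w_{d_1})$ is inserted, it becomes the average of $\phi(w_d)$ over $C_1$. The additive error is $O(\La^{-4})\prod_i\mu_i$ in both cases.

We now sum over cells. For vertex-disjoint darts, whether the exchange produces a tour depends only on their cyclic order and directions. Let $\theta$ be the proportion of orders and directions for which it does, and call these \emph{valid}. We have $\theta\ge2^{-k}$, since for any order the directions can be chosen one by one to make each step a rotation.

An admissible sequence is valid and uses distinct arcs. Conversely, a valid sequence whose arcs are pairwise at cyclic distance at least five is admissible. For any fixed $C_1$, each of these two conditions holds for a proportion $\theta(1-O(k^2/J))$ of the choices of $C_2,\dots,C_k$. Here we use that, given the set of arcs, all orders and directions are equally likely, and that validity is invariant under reflection. All summands are nonnegative, $k^2/J\le\La^{-4}$, and $\prod_i\mu_i=(1+O(kJ/n))(2J)^{-k}$.

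Consequently, the sum of $r(x,y)$ over admissible sequences is $(2n\alpha)^k\theta(1+O(\La^{-4}))$. Weighting by the value of $\phi$ on the first inserted edge replaces the term $1$ by $\bar\phi$. Weighting by its value on the first deleted edge replaces it by $\Phi(x)$. By cyclic symmetry, the lemma holds with $\kappa=(2n\alpha)^k\theta/2$.
\end{proof}

\begin{lemma}\label{LemDense}
Let $D\ge\La^{60}$. Whp, under every balanced law, $\beta L/n=\La^3\bar\phi+o(1)$ with probability $1-o(1)$.
\end{lemma}

\begin{proof}
Let $\psi=(\Phi-\bar\phi)^2\le1$. Since $|\Phi(y)-\Phi(x)|\le k/n$ when $y\leftrightarrow x$, Lemma \ref{LemDrift} gives
\[
\sum_{y\leftrightarrow x}r(x,y)(\psi(y)-\psi(x))=\frac{2\kappa}n\Big(-\psi(x)+O(\La^{-4})\sqrt{\psi(x)}+O(k/n)\Big).
\]
By balance, the $\nu$-average of the left side is at most $n^{-10}$ in absolute value. Hence $\nu(\psi)=O(\La^{-8})$, and $\La^3(\Phi-\bar\phi)\to0$ in $\nu$-probability. Outside the set $\mathcal A$ of Lemma \ref{LemHeavy}, we have $\La^3\Phi=\beta L/n$.
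\end{proof}

\subsection{The Lowest Temperatures}

For smaller $D$ the spectral estimate is too weak. Instead we compare the number of exchanges leaving the short tours with the number entering them.

\begin{lemma}\label{LemSparse}
There are absolute constants $\delta>0$ and $D_0$ such that the following holds for $D_0\le D\le\La^{60}$. Whp, every balanced law gives mass $o(1)$ to $\mathcal S=\{x:L(x)\le\delta D\}$.
\end{lemma}

\begin{proof}
We fix $\delta$ at the end, and take $D_0\ge1/\delta$ large. Let $H$ be the graph of edges of weight at most $D/n$. Call an edge \emph{tiny} if its weight is at most $20\delta D/n$. Whp the following hold.
\begin{enumerate}
\item[(H1)] Any $j$ vertices span at most $2j$ edges of $H$ if $j\le n/(2D^2)$, and at most $j\sqrt D$ edges if $j\le20n/D$.
\item[(H2)] If $|V|\ge n/2$, fewer than $n/10$ vertices have fewer than $D/10$ neighbours in $V$ in the graph $H$.
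\item[(H3)] There are at most $20\delta Dn$ tiny edges.
\end{enumerate}
For (H1), the expected number of $j$-sets spanning at least $bj$ edges is at most $[(en/j)(ejD/(2bn))^b]^j$, and this sums to $o(1)$ in both ranges. The other two statements follow from Chernoff's bound, with a union bound over $4^n$ pairs of sets for (H2).

\smallskip\noindent\textbf{A core of pivots.}
Given a tour $x$, call a vertex \emph{good} if both its tour edges are tiny and it lies on at most $400\delta D$ tiny edges. By (H3), every $x\in\mathcal S$ has at least $4n/5$ good vertices. We carry out the following construction for every tour with this many good vertices. It depends only on $H$ and the weights of its edges.

Start with the set $V$ of good vertices. Repeatedly delete a vertex $c$ for which $c^+$ or $c^-$ has fewer than $D/10$ neighbours in the current set $V$. After $\lceil n/5\rceil$ deletions we would contradict (H2). So the process stops with $|V|\ge n/2$.

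Let $S$ be a set of tour neighbours of vertices in $V$, and let $\bar S$ consist of $S$ and its $H$-neighbours in $V$. Then $\bar S$ spans at least $D|S|/20$ edges of $H$. By (H1),
\begin{equation}\label{EqExp}
|\bar S|\ge D|S|/40\ \text{ if }|S|\le n/D^3,\qquad |\bar S|\ge18|S|\ \text{ if }|S|\le n/D .
\end{equation}

\smallskip\noindent\textbf{Random families of paths.}
Let $k_0=\lfloor\log_2(n/D^3)\rfloor$ and $k_1=\lfloor\log_2(n/D)\rfloor$. For each $u\in V$, delete $uu^+$ from $x$ and keep $u$ as the fixed end. We build families of $2^j$ paths, for $0\le j\le k_1$, whose moving ends are distinct and form a set $S_j$. Initially $S_0=\{u^+\}$.

At most $14|S_j|$ vertices lie within distance three of $S_0\cup\dots\cup S_j$ along $x$. Every other vertex $c\in\bar S_j$ is a possible pivot for one of the current paths, with the inserted edge in $H$. Both edges of $x$ at $c$ are intact in that path, so the new end is $c^+$ or $c^-$. Keep one path for each new end. By \eqref{EqExp} there are at least $2|S_j|$ such paths, and at least $D|S_j|/100$ when $j<k_0$. Choose $2|S_j|$ of them uniformly to form the next family.

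The edges deleted along any one sequence of rotations are vertex-disjoint. So the final path and $u$ determine the sequence, and a given path is in the final family of $u$ with probability at most $(200/D)^{k_0}$.

\smallskip\noindent\textbf{Closing the paths.}
Together, the final families have at least $n^2/(8D)$ distinct pairs of ends. Say that a path \emph{closes} if the edge between its ends has weight at most $(1+40\La)/\beta$. Given $H$, its weights and the families, the probability that no path closes is at most $e^{-5n\La}$. By Markov's inequality and a union bound, whp the weights are such that, for every tour under consideration, some path closes with probability at least $1/2$ over the choice of families.

Let $Y_x$ be the set of tours that can be obtained in this way. A given tour is obtained with probability at most $2n(200/D)^{k_0}$, and therefore
\[
|Y_x|\ge(D/200)^{k_0}/(4n).
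\]
Each $y\in Y_x$ satisfies $|x\setminus y|=k_1+1\le k_*$ and $r(x,y)\ge n^{-42}$.

We can recover $x$ from $y$ by choosing $u$, and then choosing alternately a tiny edge at a good vertex and an edge of $y$. So $y$ belongs to at most $n(800\delta D)^{k_1+1}$ of the sets $Y_x$. Since $r(y,x)\le1$, balance yields
\[
\nu(\mathcal S)\,n^{-42}\,\frac{(D/200)^{k_0}}{4n}\le1+n(800\delta D)^{k_1+1}.
\]
Finally $k_0\ge\La$ and $D^{k_1+1-k_0}=n^{o(1)}$. Choosing $\delta$ so that $160000\,\delta=e^{-50}$ gives $\nu(\mathcal S)\le n^{-4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmFixed}]
The expected number of tours of length at most $1/2$ is at most $2^{-n}$. This settles the case $D\le D_0$. In all other cases the law of $X_M$, given the weights, is whp balanced by Proposition \ref{PropBal}. Apply Lemma \ref{LemDense} or Lemma \ref{LemSparse}.
\end{proof}

\section{Analysis of Cooling Schedules: Proofs of Theorems \ref{ThmWarm} and \ref{ThmLog}}\label{SecCool}

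\subsection{Schedules above Freezing}

At these temperatures single moves are plentiful, and we can work with the chain itself.

\begin{proof}[Proof of Theorem \ref{ThmWarm}]
Let $\delta=10^{-4}$. Call an edge \emph{small} if its weight is at most $\delta\tau$, and let $N(x)$ be the number of small edges of $x$.

Fix a tour $x$ and a temperature $T\in[\tau,\infty]$. Condition on the weights of the edges of $x$, and suppose that $N(x)\ge n/4$. Put
\[
b_e=\min(1,w_e+T),\qquad \sigma_T=\sum_{e\in x}b_e\ge n\tau .
\]
Let $I_T$ be the sum, over all 2-opt moves, of the acceptance probability times the number of small edges inserted. Define $O_T$ in the same way for small edges deleted.

Consider the move that deletes $e$ and $f$. Its two new weights are independent and uniform. Its expected contribution to $I_T$ is at most $2\delta\tau\min(1,w_e+w_f+T)\le2\delta\tau(b_e+b_f)$. It is accepted with probability at least $e^{-1}$ when the new weights sum to at most $b_f$, so its expected acceptance probability is at least $\tau b_f/6$. Summing over moves,
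\[
\E I_T\le2\delta\tau n\sigma_T,\qquad \E O_T\ge\tau n\sigma_T/25 .
\]

An edge outside $x$ is inserted by at most two moves. So the moves can be split into three classes, within each of which the contributions are independent. By Chernoff's bound,
\[
I_T\le4\delta\tau n\sigma_T\qquad\text{and}\qquad O_T\ge\tau n\sigma_T/150,
\]
except with probability $\exp(-\Omega(n^2\tau^2))\le\exp(-\Omega(n\La^2))$. Take a union bound over all tours, and over the temperatures $T=2^j\tau\le2$ and $T=\infty$. Both $I_T$ and $O_T$ increase with $T$, and $\sigma_T$ at most doubles between consecutive temperatures in this list. Hence whp $I_T\le O_T/8$ for all $T\ge\tau$ and all $x$ with $N(x)\ge n/4$.

For $i,j\in\{0,1,2\}$ we have $2^{i-j}-1\le2i-j/4$. Thus $2^{N(X_t)}$ has nonpositive drift when $N(X_t)\ge n/4$. From any other state, its next value is at most $2^{n/4+2}$. Whp $N(X_0)\le n/4$, and then, given the weights and $X_0$,
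\[
\E\,2^{N(X_t)}\le(t+1)2^{n/4+2}.
\]
By Markov's inequality and a union bound, whp $N(X_t)<n/2$ for all $t\le2^{n/10}$. At such times $L(X_t)\ge\delta\tau n/2$.
\end{proof}

\subsection{The Logarithmic Schedule}

\begin{proof}[Proof of Theorem \ref{ThmLog}]
There are three cases.

\smallskip\noindent\textbf{Case 1 ($\beta_t\le1$).}
By symmetry we may take $X_0$ to be uniform. The quantity $\max_x\P(X_j=x\mid w)e^{\beta_jL(x)}$ grows by a factor of at most $e^{n(\beta_{j+1}-\beta_j)}$ in step $j$. Hence $\P(X_t=x\mid w)\le e^n/|\cT|$, and
\[
\P(L(X_t)\le n/10)\le e^n(n/10)^n/n!=o(1).
\]

\smallskip\noindent\textbf{Case 2 ($\beta_t>1$ and $t<n^C$).}
Here $\beta_t=O(\La n^{1/2-\eps})$. Apply Theorem \ref{ThmWarm} with $\tau=1/\beta_t$ to the schedule held constant after time $t$.

\smallskip\noindent\textbf{Case 3 ($\beta_t>1$ and $t\ge n^C$).}
Let $M=\lfloor t^{1/3}\rfloor$. During the last $M$ steps before time $t$, the inverse temperature differs from $\beta_t$ by at most $2M/(\gamma t)$. A move changes the length by at most two. So these steps can be coupled with $M$ steps of $P_{\beta_t}$, with failure probability at most $4M^2/(\gamma t)=o(1)$.

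Moreover,
\[
\exp(\beta_tn^{-1/2+\eps/2})\le(t+2)^{n^{-\eps/2}}.
\]
If $C$ is large enough, Theorem \ref{ThmFixed} therefore applies with $\eps/2$ in place of $\eps$. It gives both assertions.
\end{proof}

\section{Analysis of Trapping: Proof of Theorem \ref{ThmTrap}}\label{SecTrap}

Let $b=n^{-1/2-\eps}$. By the hypothesis on the schedule, whp no move that increases the length by more than $b$ is accepted before time $M$. The law $\pi_\beta$ is balanced, so by Lemma \ref{LemHeavy} whp every edge of $X_0$ has weight at most $\La^3/\beta\le b$. We work on these two events.

Define $E_0=X_0$. Obtain $E_{j+1}$ from $E_j$ by adding the inserted edges of every switch that deletes two edges of $E_j$ and increases the total weight by at most $b$. Every tour visited up to time $M$ lies in $\bigcup_jE_j$. By induction, edges of $E_j$ have weight at most $3^jb$.

An edge of $E_j\setminus E_{j-1}$ has a derivation from $X_0$ by fewer than $2^j$ switches. Call the union of their edges its \emph{witness}. This is a connected graph. It contains an edge of $E_i\setminus E_{i-1}$ for each $1\le i\le j$, so the number $h$ of its edges outside $X_0$ is at least $j$. Its edges inside $X_0$ cover all of its vertices; suppose that they form $c$ paths. We claim that
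\begin{equation}\label{EqWit}
h\ge2(c-1).
\end{equation}
To see this, begin with the $c$ paths and add the inserted edges of the switches in order. The two deleted edges of each switch are already present, so the switch meets at most two components. If it merges two components, then both of its inserted edges are new. There are $c-1$ mergers, which proves \eqref{EqWit}.

Now fix $j$ and condition on $X_0$. There are $O(n^c)$ possible witnesses with given values of $c$ and $h$. By Lemma \ref{LemDom}, the $h$ outside edges of any one of them all have weight at most $3^jb$ with probability at most $(3^jb)^h$. By \eqref{EqWit},
\[
n^cb^h\le n^{1-\eps h}\le n^{1-\eps j}.
\]
So, on our two events, $|E_j\setminus E_{j-1}|$ is bounded by a random variable with mean $O(n^{1-\eps j})$.

Take a fixed $j>1/\eps$. Whp $E_j=E_{j-1}$, so the sets have stopped growing, and whp at most $n^{1-\eps/2}$ edges have been added in total. This proves the first assertion.

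It follows that $L(X_t)$ is at least the sum of the $\lceil n-n^{1-\eps/2}\rceil$ smallest weights on $X_0$. This sum is an increasing function of the weights. Under the product measure of Lemma \ref{LemDom} it is whp $(1-o(1))n/\beta$, by the law of large numbers and because the largest of the $n$ weights is whp at most $2\La/\beta$. Lemma \ref{LemDom} completes the proof. \qed

\end{document}
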